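\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{cla}[teo]{Claim}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Sc}{\mathscr S}
\newcommand{\rk}{{\rm rk}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\re}{\mathbin{\upharpoonright}}

\begin{document}

\title{A short construction of Maharam algebras of high rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extending Talagrand's solution of Maharam's problem, Perovi\'c and
Veli\v{c}kovi\'c showed that the ranks of exhaustive submeasures on the
countable atomless Boolean algebra are unbounded in $\omega_1$. We give a
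short proof of their theorem from first principles. The submeasure is defined
by one recursion on the length of an interval of coordinates, and a set that
is thin on $r$ intervals simply gets weight $1/r$. Talagrand's theorem is not
assumed. The existence of an exhaustive submeasure that is not uniformly
exhaustive comes out as a special case.
\end{abstract}

\maketitle

\section{Introduction}

A function $\nu$ from a Boolean algebra $\B$ to $[0,+\infty]$ is a
{\em submeasure} if it vanishes at $\mathbf 0$, is monotone, and satisfies
$\nu(a\vee b)\leq\nu(a)+\nu(b)$. It is {\em positive} if it vanishes only at
$\mathbf 0$, and {\em exhaustive} if it tends to $0$ along every disjoint
sequence. It is {\em uniformly exhaustive} if, for each $\epsilon>0$, the
disjoint families of elements of submeasure at least $\epsilon$ have bounded
size. A {\em Maharam algebra} is a complete Boolean algebra with a finite
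positive submeasure that is {\em continuous}, i.e.\ tends to $0$ along
decreasing sequences with infimum $\mathbf 0$.

Maharam \cite{Maharam} asked whether all such algebras are measure algebras.
By a theorem of Kalton and Roberts \cite{KR}, this amounts to asking whether
exhaustivity implies uniform exhaustivity. After decisive steps by Roberts
\cite{Roberts} and Farah \cite{Farah}, a counterexample was found by Talagrand
\cite{Talagrand}.

The failure of uniform exhaustivity can be measured by an ordinal. For an
exhaustive $\nu$ and $\epsilon>0$, let $\mathcal D_\epsilon(\nu)$ consist of
the finite disjoint families whose members have submeasure at least
$\epsilon$. It contains no infinite increasing chain, so we may define
\[
\rk_\epsilon(\nu,F)=\sup\{\rk_\epsilon(\nu,G)+1:
F\subsetneq G\in\mathcal D_\epsilon(\nu)\}
\]
for $F\in\mathcal D_\epsilon(\nu)$. Put
$\rk_\epsilon(\nu)=\rk_\epsilon(\nu,\emptyset)$. The {\em exhaustivity rank}
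of $\nu$ is $\rk(\nu)=\sup_{\epsilon>0}\rk_\epsilon(\nu)$. It is countable
whenever $\B$ is. A problem of Fremlin \cite[\S 539]{Fremlin} about this rank
led Perovi\'c and Veli\v{c}kovi\'c to the following question.

\begin{question}
Can the exhaustivity rank exceed any prescribed countable ordinal?
\end{question}

They showed in \cite{PV} that it can, by carrying out Talagrand's construction
with norms derived from Schreier families in place of cardinalities. That
construction uses a doubly indexed array of submeasures, an infinite sequence
of weight functions with carefully chosen exponents, Roberts' selection lemma,
and a limit along an ultrafilter. The other accounts of Talagrand's example
known to us, \cite[\S 394]{Fremlin} and \cite{Selim}, follow the same scheme.

We prove the theorem of \cite{PV} with none of these devices. There are three
changes.
\begin{enumerate}
\item The size of a hole in an interval of coordinates is measured using only
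sets that are thin on shorter intervals. The definition is thus a single
recursion, somewhat like that of Tsirelson's norm in \cite{FJ}.
\item In the proof of the lower bound, the members of a cover are removed one
at a time. The weight of the removed set pays for the damage done to the
others. Since nothing is lost, the plain weight $1/r$ suffices.
\item Norms are not needed. An arbitrary compact family of finite sets enters
through one quantifier in the definition of thinness.
\end{enumerate}

The remaining ideas are inherited. Thin sets, and their use to obtain
exhaustivity, are due to Roberts \cite{Roberts}. The requirement that the holes
be large for a submeasure is due to Farah \cite{Farah}, and our
Lemma~\ref{holes} is an adaptation of his argument as presented in
\cite[\S 3]{Talagrand}. Choosing an interval by averaging, and hiding in a hole
from the sets concentrated on that interval, comes from \cite{Talagrand}.
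Raising the rank by keeping large all cylinders supported on a Schreier-type
family is the strategy of \cite{PV}. We do not consider the upper bounds that
\cite[\S 5]{PV} gives for the ranks of the particular submeasures built there.

In \S 2 we reduce the theorem to a statement about compact families. In \S 3 we
define the submeasure and bound it from below. In \S 4 we show that it is
exhaustive, and deduce the theorem and its two corollaries. Outside results are
quoted only in the proofs of those two corollaries.

\section{Compact families and ranks}

Let $T=2^{\N}$ and let $\B$ be the algebra of clopen subsets of $T$. Up to
isomorphism $\B$ is the only countable atomless Boolean algebra, so it is the
algebra considered in \cite{PV}. An {\em interval} is a set
$[m,n)\subseteq\N$ with $m<n<\infty$. For an interval $J$, we let $\B_J$ be the
finite algebra of sets that depend only on the coordinates in $J$. We write
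$2^m$ for the set of functions from $\{0,\dots,m-1\}$ to $\{0,1\}$. If $u$ is a
finite partial function from $\N$ to $\{0,1\}$, then $N_u$ is the set of
$x\in T$ that extend $u$.

\begin{defi}
A {\em compact family} is a nonempty collection $\Sc$ of finite subsets of $\N$
that is closed in $\mathcal P(\N)$ for the product topology.
\end{defi}

\begin{lemma}\label{rank}
For every ordinal $0<\alpha<\omega_1$ there is a compact family $\Sc$ with the
following property. If $\nu$ is an exhaustive submeasure on $\B$ and
$\nu(N_u)\geq1$ whenever $\dom(u)\in\Sc$, then $\rk_1(\nu)\geq\alpha$.
\end{lemma}

\begin{proof}
Fix $e:\N\to\alpha$ taking each value infinitely often. Let $\Sc$ consist of
the sets on which $e$ is strictly decreasing. These sets are finite. Membership
in $\Sc$ is a condition on pairs, so $\Sc$ is closed, and it contains the
subsets of its members.

For $k\in D\in\Sc$, let $u(D,k)$ be the function on $\{j\in D:j\leq k\}$ that
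equals $1$ at $k$ and $0$ elsewhere. The sets $N_{u(D,k)}$, for $k\in D$, are
pairwise disjoint, so they form a member $F_D$ of $\mathcal D_1(\nu)$. Put
$\beta(D)=e(\max D)$ and $\beta(\emptyset)=\alpha$. For every
$\gamma<\beta(D)$ there is $k$ above all elements of $D$ with $e(k)=\gamma$.
Then $D'=D\cup\{k\}\in\Sc$, $\beta(D')=\gamma$ and $F_{D'}\supsetneq F_D$. By
induction on $\beta(D)$ we get $\rk_1(\nu,F_D)\geq\beta(D)$. Now take
$D=\emptyset$.
\end{proof}

\section{The construction}

From now on $\Sc$ is a fixed compact family and $\delta=1/256$. Given
$X\subseteq T$, an interval $J=[m,n)$ and $s\in2^m$, define the {\em shadow}
\[
X(s,J)=\{x\in T: X\cap N_{s\cup (x\re J)}\neq\emptyset\}\in\B_J .
\]
Its complement is the {\em hole} of $X$ over $s$. It records the ways of
continuing $s$ through $J$ that escape from $X$. A set will be declared small
if it has large holes on many intervals.

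\begin{defi}\label{main-def}
The following notions are defined simultaneously, for $X,E\in\B$.
\begin{enumerate}
\item[$(1)$] $X$ is {\em porous} on the interval $J=[m,n)$ if
$\phi_J(T\setminus X(s,J))\geq\delta$ for every $s\in2^m$.
\item[$(2)$] $X$ is {\em thin} on the interval $I$ if, for every $D\in\Sc$, it
is porous on some interval $J\subseteq I\setminus D$.
\item[$(3)$] A {\em marked set} is a pair $(X,\I)$, where $\I$ is a finite set
of at least two pairwise disjoint intervals, called its {\em marks}, on each of
which $X$ is thin. Its {\em weight} is $1/|\I|$. For a finite family $\F$ of
marked sets, $w(\F)$ is the sum of the weights, and $\F$ {\em covers} a set if
the union of the first components contains it.
\item[$(4)$] For an interval $J$, $\phi_J(E)$ is the infimum of $w(\F)$ over the
finite families $\F$ that cover $E$ and have all their marks contained in $J$.
Here $\inf\emptyset=+\infty$.
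\end{enumerate}
Finally, $\phi(E)$ is defined as in $(4)$ with no restriction on the marks.
\end{defi}

This is a recursion on the length of $J$. Indeed, a marked set has at least two
disjoint marks, so the marks in (4) are strictly shorter than $J$, and $\phi_J$
depends only on the $\phi_{J'}$ with $J'\subsetneq J$. Clearly $\phi$ and the
$\phi_J$ are submeasures, and $\phi\leq\phi_J\leq\phi_{J'}$ when
$J'\subseteq J$. Porosity and thinness pass to clopen subsets.

We start with two simple upper bounds.

\begin{lemma}\label{shadow}
Let $J=[m,n)$ and $s\in2^m$. If $X$ is thin on $q\geq2$ pairwise disjoint
subintervals of $J$, then $\phi_J(X(s,J))\leq1/q$.
\end{lemma}

\begin{proof}
Let $J'=[m',n')\subseteq J$ and $t\in2^{m'}$, and put
$t'=s\cup(t\re[m,m'))$. The shadow of $X(s,J)$ determined by $t$ and $J'$ is
equal to $X(t',J')$, since $x$ belongs to either set exactly when some point of
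$X$ extends $t'\cup(x\re J')$. Hence $X(s,J)$ is porous on every subinterval of
$J$ on which $X$ is porous. It is therefore thin on the $q$ given intervals.
\end{proof}

\begin{lemma}\label{small}
Let $J_0<J_1<\cdots$ be an infinite sequence of successive intervals and let
$\epsilon>0$. There is $K$ such that $\phi(X)\leq\epsilon$ for every $X\in\B$
that is porous on $J_0,\dots,J_K$.
\end{lemma}

\begin{proof}
For every $k$ there is $k'\geq k$ such that no member of $\Sc$ meets all of
$J_k,\dots,J_{k'}$. Otherwise, by compactness, some member of $\Sc$ would meet
$J_l$ for all $l\geq k$, and would be infinite. A set that is porous on
$J_k,\dots,J_{k'}$ is then thin on the least interval containing them. Now take
$r\geq\max(2,1/\epsilon)$ consecutive blocks of this kind.
\end{proof}

We turn to the lower bound. Given a family of small weight, we want a point
outside all its members. We take the member with the fewest marks and commit
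ourselves to passing through its holes on one well chosen interval $J$. The
members with most of their marks at $J$ have so little weight that we can avoid
them at the same time. The others merely forfeit the marks that meet $J$. The
next notion keeps track of the intervals on which we are still uncommitted.

\begin{defi}
A set $Y\subseteq T$ is {\em free} on $[m,n)$ if $Y\cap N_t\neq\emptyset$
whenever $y\in Y$ and $t\in2^n$ extends $y\re m$.
\end{defi}

Note that $N_u$ is free on every interval disjoint from $\dom(u)$.

\begin{prop}\label{avoid}
Let $\F$ be a finite family of marked sets with $w(\F)<4\delta$, and let
$D\in\Sc$. Suppose $Y\subseteq T$ is nonempty and is free on every interval
that is disjoint from $D$ and contained in a mark of a member of $\F$. Then
$\F$ does not cover $Y$.
\end{prop}

\begin{proof}
We use induction on the size of $\F$, the empty case being trivial. List $\F$
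as $(X_i,\I_i)$, $i\leq k$, and put $r_i=|\I_i|$ and $w=w(\F)$. We may assume
that $r=r_0$ is the least of the $r_i$. Note that $1/r\leq w<1/64$.

Inside each mark of $X_0$ choose an interval that is disjoint from $D$ and on
which $X_0$ is porous. This gives a set $\J$ of $r$ pairwise disjoint
intervals, on each of which $Y$ is free. For $J\in\J$ and $1\leq i\leq k$, let
$a_i(J)$ be the number of intervals in $\I_i$ that meet $J$. The nonempty
intersections of a member of $\J$ with a member of $\I_i$ are pairwise
disjoint, and each starts at the left endpoint of a member of $\J$ or of
$\I_i$. Hence $\sum_{J\in\J}a_i(J)\leq r+r_i\leq2r_i$. By averaging, we can fix
$J=[m,n)\in\J$ such that the numbers $a_i=a_i(J)$ satisfy
\begin{equation}\label{average}
\sum_{i=1}^k\frac{a_i}{r_i^2}\leq\frac1r\sum_{i=1}^k\frac2{r_i}
\leq\frac{2w}{r}.
\end{equation}
Call an index $i\geq1$ {\em heavy} if $a_i>r_i/2$, and {\em light} otherwise.
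Let $Z$ be the union of $X_0$ and the $X_i$ with $i$ heavy.

\begin{cla}\label{escape}
Every $s\in2^m$ has an extension $t\in2^n$ with $N_t\cap Z=\emptyset$.
\end{cla}

\begin{proof}
At most two intervals of $\I_i$ meet $J$ without being contained in it. So if
$i$ is heavy, more than $r_i/2-2\geq r_i/4$ of them are contained in $J$. By
Lemma~\ref{shadow} and \eqref{average},
\[
\phi_J\Big(\bigcup_{i\text{ heavy}}X_i(s,J)\Big)
\leq\sum_{i\text{ heavy}}\frac4{r_i}
\leq8\sum_{i=1}^k\frac{a_i}{r_i^2}
\leq\frac{16w}{r}\leq16w^2<\delta .
\]
On the other hand $\phi_J(T\setminus X_0(s,J))\geq\delta$. So some $x$ lies
neither in $X_0(s,J)$ nor in any $X_i(s,J)$ with $i$ heavy. Take
$t=s\cup(x\re J)$.
\end{proof}

Let $Y'=\{y\in Y:N_{y\re n}\cap Z=\emptyset\}$. Since $Y$ is free on $J$,
Claim~\ref{escape} shows that
\begin{equation}\label{restart}
\text{every point of $Y$ agrees below $m$ with some point of $Y'$.}
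\end{equation}
In particular $Y'\neq\emptyset$. Moreover, $Y'$ is free on every interval
$[m',n')$ that is disjoint from $J$ and on which $Y$ is free. To see this, let
$y\in Y'$, let $t\in2^{n'}$ extend $y\re m'$, and pick $z\in Y\cap N_t$. If
$n\leq m'$, then $z\re n=y\re n$, so $z\in Y'$. If $n'\leq m$, then
\eqref{restart} applied to $z$ gives a point of $Y'\cap N_t$.

Let $\F'$ consist of the $X_i$ with $i$ light, each marked by the
$r_i-a_i\geq r_i/2$ intervals of $\I_i$ that are disjoint from $J$. Using
\eqref{average} once more,
\[
w(\F')=\sum_{i\text{ light}}\frac1{r_i-a_i}
\leq\sum_{i\text{ light}}\Big(\frac1{r_i}+\frac{2a_i}{r_i^2}\Big)
\leq\Big(w-\frac1r\Big)+\frac{4w}{r}\leq w .
\]
The induction hypothesis therefore applies to $\F'$ and $Y'$. It gives a point
of $Y'$ that lies in no $X_i$ with $i$ light. Since $Y'\cap Z=\emptyset$, this
point lies in no $X_i$ at all.
\end{proof}

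Taking $Y=T$, or $Y=N_u$ and $D=\dom(u)$, we obtain the following.

\begin{coro}\label{lower}
We have $\phi(T)\geq4\delta$, and $\phi(N_u)\geq4\delta$ whenever
$\dom(u)\in\Sc$. \qed
\end{coro}

\section{Exhaustivity}

We keep the notation of \S 3. The next lemma finds large holes that the late
terms of a disjoint sequence almost miss.

\begin{lemma}\label{holes}
Let $(E_i)_i$ be a disjoint sequence in $\B$, let $s\in2^m$ and let $\eta>0$.
For every sufficiently large $n$ there is $H\in\B_{[m,n)}$ such that
\[
\phi_{[m,n)}(H)\geq\delta\quad\text{and}\quad
\limsup_{i\to\infty}\phi(E_i\cap N_s\cap H)\leq\eta .
\]
\end{lemma}

\begin{proof}
For $n>m$ let
\[
G_n=\{x\in T:N_{s\cup(x\re[m,n))}\subseteq E_0\cup\dots\cup E_n\}
\in\B_{[m,n)} .
\]
Then $E_i\cap N_s\cap G_n=\emptyset$ for $i>n$. So if
$\phi_{[m,n)}(G_n)\geq\delta$ for all large $n$, we can take $H=G_n$.

Otherwise there is an infinite set $A$ such that, for $n\in A$, the set $G_n$
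is covered by a family $\F_n$ with $w(\F_n)<\delta$ and with all marks in
$[m,n)$. Each member of $\F_n$ has $r>256$ marks. Its {\em midpoint} is the
integer $j>m$ such that its $\lceil r/2\rceil$-th mark from the left has the
form $[j',j)$. Thus at least $r/2$ of its marks lie in $[m,j)$, and at least
$r/3$ of them lie in $[j,\infty)$.

Let $C_{n,j}\in\B_{[m,j)}$ be the union of the shadows $X(s,[m,j))$ over the
members $(X,\I)$ of $\F_n$ with midpoint $j$. By Lemma~\ref{shadow},
\[
\sum_{j>m}\phi_{[m,j)}(C_{n,j})\leq2w(\F_n)<2\delta .
\]
Each $\B_{[m,j)}$ is finite. By K\"onig's lemma there are therefore sets
$C_j\in\B_{[m,j)}$, for $j>m$, such that for every $l$ there are infinitely
many $n\in A$ with $C_{n,j}=C_j$ for all $m<j\leq l$. It follows that
\begin{equation}\label{summable}
\sum_{j>m}\phi_{[m,j)}(C_j)\leq2\delta .
\end{equation}

\begin{cla}\label{covering}
If $l>m$ and $E_i\in\B_{[0,l)}$, then
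$E_i\cap N_s\subseteq\bigcup_{m<j\leq l}C_j$.
\end{cla}

\begin{proof}
Let $x\in E_i\cap N_s$ and put $Y=N_{x\re l}$. Choose $n\in A$ with
$n\geq\max(i,l)$ and $C_{n,j}=C_j$ for all $m<j\leq l$. Then $Y\subseteq G_n$,
so $\F_n$ covers $Y$. Consider the members of $\F_n$ with midpoint greater than
$l$, and keep only their marks in $[l,\infty)$. The resulting family has weight
less than $3\delta$, and $Y$ is free on every interval in $[l,\infty)$. By
Proposition~\ref{avoid} this family does not cover $Y$. Hence $Y$ meets $X$ for
some $(X,\I)\in\F_n$ with midpoint $j\leq l$. Then $N_{x\re j}$ meets $X$ too,
so $x\in X(s,[m,j))\subseteq C_j$.
\end{proof}

By \eqref{summable} there is $p>m$ with
$\sum_{j>p}\phi_{[m,j)}(C_j)\leq\eta$. Let
$H=T\setminus\bigcup_{m<j\leq p}C_j$. For every $n\geq p$ we have
$H\in\B_{[m,n)}$. Moreover, Corollary~\ref{lower} and \eqref{summable} give
\[
4\delta\leq\phi(T)\leq\phi_{[m,n)}(T)\leq\phi_{[m,n)}(H)+2\delta ,
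\]
so $\phi_{[m,n)}(H)\geq\delta$. Finally, by Claim~\ref{covering}, each set
$E_i\cap N_s\cap H$ is contained in finitely many of the $C_j$ with $j>p$.
Hence $\phi(E_i\cap N_s\cap H)\leq\eta$ for all $i$.
\end{proof}

\begin{prop}\label{exhaustive}
The submeasure $\phi$ is exhaustive.
\end{prop}

\begin{proof}
Let $(E_i)_i$ be a disjoint sequence in $\B$. Given $m$ and $\eta>0$, apply
Lemma~\ref{holes} to every $s\in2^m$, with $2^{-m}\eta$ in place of $\eta$ and
with the same large $n$. This yields sets $H_s\in\B_{[m,n)}$. Put
$B=\bigcup_{s\in2^m}(N_s\setminus H_s)$. The hole of $B$ over $s$ is $H_s$, so
$B$ is porous on $[m,n)$. Also $\limsup_i\phi(E_i\setminus B)\leq\eta$.

Now fix $\epsilon>0$. Iterating this step, we find integers
$0=m_0<m_1<\cdots$ and sets $B_k\in\B$ such that $B_k$ is porous on
$[m_k,m_{k+1})$ and
$\limsup_i\phi(E_i\setminus B_k)\leq2^{-k-1}\epsilon$. By Lemma~\ref{small}
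there is $K$ with $\phi(B_0\cap\dots\cap B_K)\leq\epsilon$. Therefore
\[
\limsup_{i\to\infty}\phi(E_i)\leq\phi(B_0\cap\dots\cap B_K)
+\sum_{k\leq K}\limsup_{i\to\infty}\phi(E_i\setminus B_k)\leq2\epsilon .
\qedhere
\]
\end{proof}

We can now prove the theorem of Perovi\'c and Veli\v{c}kovi\'c.

\begin{teo}\label{main}
For every compact family $\Sc$ there is an exhaustive submeasure
$\nu:\B\to[0,1]$ such that $\nu(N_u)=1$ whenever $\dom(u)\in\Sc$. Consequently,
for every $\alpha<\omega_1$ there is an exhaustive submeasure $\nu$ on $\B$
with $\alpha\leq\rk_1(\nu)\leq\rk(\nu)<\omega_1$.
\end{teo}

\begin{proof}
Let $\nu=\min(1,\phi/(4\delta))$. The first assertion follows from
Corollary~\ref{lower} and Proposition~\ref{exhaustive}. The second then follows
from Lemma~\ref{rank} and the countability of $\B$.
\end{proof}

If $\alpha\geq\omega$, then $\mathcal D_1(\nu)$ has arbitrarily large members.
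So $\nu$ is exhaustive but not uniformly exhaustive, and we recover Talagrand's
negative answer to Maharam's problem. We finish with the two consequences drawn
in \cite{PV}.

\begin{coro}
The exhaustive submeasures do not form a Borel subset of $[0,+\infty]^{\B}$.
\end{coro}

\begin{proof}
To a submeasure $\nu$ assign the tree of finite disjoint sequences of sets of
submeasure at least $1$. This is a Borel map into the space of trees on the
countable set $\B$. For exhaustive $\nu$ the tree is well-founded, and its root
has rank $\rk_1(\nu)$. An analytic set of well-founded trees has ranks bounded
below $\omega_1$ (see \cite[\S 31.A]{Kechris}). So Theorem~\ref{main} gives the
result.
\end{proof}

\begin{coro}
Separable atomless Maharam algebras can have arbitrarily high countable
exhaustivity rank. In particular, they fall into uncountably many isomorphism
classes.
\end{coro}

\begin{proof}
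We use two classical facts, for which see \cite{Maharam} and
\cite[\S 393]{Fremlin}. First, if $\mu$ is a finite positive exhaustive
submeasure on $\B$, then the completion of $\B$ for the metric
$\mu(E\triangle F)$ is a Maharam algebra, on which $\mu$ extends to a positive
continuous submeasure $\bar\mu$. Second, any two positive continuous
submeasures on a Maharam algebra are absolutely continuous with respect to each
other. They therefore have the same rank, which is thus an isomorphism
invariant.

Given $\alpha$, let $\nu$ be the submeasure constructed for Theorem~\ref{main},
and let $\mu$ be the sum of $\nu$ and the uniform measure on $T$. Then $\mu$ is
positive and exhaustive. Its completion $\mathcal M$ is separable, and
$\rk(\bar\mu)\geq\rk(\nu)\geq\alpha$.

If $J=\{j\}$, then $\phi_J$ is infinite on all nonempty sets. So, for
$s\in2^n$, the set $N_s$ is porous on $\{j\}$ for every $j<n$. By
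Lemma~\ref{small}, $\max_{s\in2^n}\mu(N_s)\to0$ as $n\to\infty$. An atom of
$\mathcal M$ would lie below one of these sets for each $n$, and so would have
submeasure $0$. Hence $\mathcal M$ is atomless.

It remains to see that $\rk(\bar\mu)$ is countable. Fix $\epsilon>0$. For
$a\in\mathcal M$ and $i\in\N$ choose $b_i(a)\in\B$ with
$\bar\mu(a\triangle b_i(a))\leq2^{-i-2}\epsilon$. Suppose $a_0,\dots,a_k$ are
disjoint and have submeasure at least $\epsilon$. Then the sets
$b_i(a_i)\setminus\bigcup_{j<i}b_j(a_j)$, for $i\leq k$, are disjoint and have
submeasure at least $\epsilon/2$. The $i$-th of them depends only on
$a_0,\dots,a_i$. Since ranks can be computed by adding one element at a time,
we get $\rk_\epsilon(\bar\mu)\leq\rk_{\epsilon/2}(\mu)\leq\rk(\mu)<\omega_1$.
\end{proof}

\end{document}
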